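\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Be}{\mathrm{B}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\DC}{DC}

\title{Ehrhart Theory of Discrete Copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
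The discrete copulas on a fixed grid form a transportation polytope, and the lattice points in its dilates are the empirical copulas of samples with prescribed margins. Their number is a polynomial in the sample size. Whether its coefficients are positive is a long-standing question, already for the Birkhoff polytope. We determine the linear coefficient of this polynomial for tables of every size and for all margins. It is an average of gaps between the two Fr\'echet--Hoeffding bounds. In particular, it is positive unless the polytope is a point, and it is a concave function of the margins. For the $n$th Birkhoff polytope it equals $\sum_{k<n}(n-k)/k^2$. We also find the linear coefficient of every stretched Kostka polynomial of rectangular shape and show that it is nonnegative. The signs of the intermediate coefficients are not settled here.

\medskip
\noindent\emph{Keywords:} Discrete copulas, Fr\'echet--Hoeffding bounds, transportation polytope, Birkhoff polytope, Ehrhart positivity, Kostka numbers.
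\end{abstract}

\section{Introduction}
\label{sec:intro}

Copulas separate the dependence between random variables from their marginal distributions \citep{Nelsen}. For two variables with finitely many states, the possible dependence structures form a convex polytope. \citet{PSU} developed this point of view systematically, matching families of discrete copulas with the Birkhoff polytope, the generalized Birkhoff polytopes and the transportation polytopes. They studied the facets and vertices of such families. The present paper concerns their \emph{lattice points}. These are the discrete copulas that can be observed in a finite sample, that is, the contingency tables with given margins. Counting them is a classical problem in statistics \citep{DE} and in discrete geometry \citep{DK}.

If $P$ is a $d$-dimensional polytope with integer vertices, then the number of lattice points in $tP$ is a polynomial of degree $d$ in the positive integer $t$, called the \emph{Ehrhart polynomial} of $P$. Its constant term is $1$, and its two leading coefficients are positive because they measure the volumes of $P$ and of its facets. The other coefficients can have either sign. The polytope is \emph{Ehrhart positive} if all of them are positive. Stanley asked whether the Birkhoff polytopes $\B_n$ have this property; see \citet[Exercise~4.54]{Stanley} and the survey of \citet{Liu}.

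The Ehrhart polynomial of $\B_n$ has been computed for $n\le 9$ \citep{BP} and recently for $n\le14$ \citep{JXZZ}. \citet{DLY} expressed each coefficient as a sum over permutations and rooted trees, but its terms have both signs. What is known about signs for large $n$ concerns the top of the polynomial. \citet{CM} found the asymptotic volume, and \citet{LT} showed that, for fixed $k$, the $k$ leading coefficients are positive once $n$ is large. Transportation polytopes with two rows are Ehrhart positive \citep{Ferroni,FM}. The linear coefficient is also known to be nonnegative for generalized permutohedra \citep{CL,JR}, a class that includes the two-row case but not $\B_3$. To our knowledge, there was no $k\ge1$ for which the sign of the coefficient of $t^k$ was known for infinitely many Birkhoff polytopes.

We determine the coefficient of $t$ for every transportation polytope, and the answer is a statement about copulas. Put the rows and columns in random order. The linear coefficient is then a weighted sum, over the grid, of the expected distance between the largest and the smallest discrete copula. For $\B_n$ this gives
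\[
\#\bigl(t\B_n\cap\Z^{n\times n}\bigr)=1+\Bigl(\sum_{k=1}^{n-1}\frac{n-k}{k^2}\Bigr)t+\cdots .
\]

The proof follows the linear coefficient as the margins cross a wall between two domains of polynomiality. Residue formulas for such counting polynomials are due to \citet{SV}, \citet{BP} and \citet{BDV}, and formulas for their jumps to \citet{Paradan} and \citet{BV}. In general a jump depends on where the wall is crossed, and it is as complicated as the counting polynomials of two smaller tables. The new point is that its linear part does not depend on where the wall is crossed, and that its slope is a product of two Beta integrals. The reason is that the Lagrange interpolation weights, viewed as functions of the nodes, have a constant logarithmic Jacobian.

The paper proceeds as follows. Section~\ref{sec:prelim} fixes notation and recalls known facts. Section~\ref{sec:main} contains the main result (Theorem~\ref{thm:main}) and its statistical interpretation. In Section~\ref{sec:birkhoff} we specialize to the Birkhoff polytope (Theorem~\ref{thm:birkhoff}) and draw a conclusion about the zeros of its Ehrhart polynomial. Section~\ref{sec:kostka} extends the result to Kostka numbers of rectangular shape (Theorem~\ref{thm:kostka}), and Section~\ref{sec:discussion} describes what remains open. The longer proofs are collected in the Appendix.

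\section{Copulas and Lattice Points in Discrete Geometry}
\label{sec:prelim}

We write $[p]=\{1,\ldots,p\}$ and $\one=(1,\ldots,1)$. For $u\in\R^p$ and $I\subseteq[p]$ we put $u(I)=\sum_{i\in I}u_i$ and $I^c=[p]\setminus I$. The harmonic numbers and the Beta function are
\[
H_m=\sum_{k=1}^m\frac1k,\qquad
\Be(a,b)=\int_0^1\rho^{a-1}(1-\rho)^{b-1}\,d\rho=\frac{(a-1)!\,(b-1)!}{(a+b-1)!}.
\]
A pair of \emph{margins} consists of vectors $u\in\R_{\ge0}^p$ and $v\in\R_{\ge0}^q$ with a common sum $N$. These pairs form a cone $\K_{p,q}$, which is generated by the pairs $(e_i,e_j)$ of standard basis vectors.

\begin{definition}
Let $N>0$, and put $a_i=(u_1+\cdots+u_i)/N$ and $b_j=(v_1+\cdots+v_j)/N$. A \emph{discrete copula} with margins $(u,v)$ is a matrix $[c_{ij}]$, $0\le i\le p$, $0\le j\le q$, such that
\begin{enumerate}
\item[(c1)] $c_{i0}=c_{0j}=0$, $c_{iq}=a_i$ and $c_{pj}=b_j$ for all $i$ and $j$;
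\item[(c2)] $c_{ij}-c_{i-1,j}-c_{i,j-1}+c_{i-1,j-1}\ge0$ for all $i\in[p]$ and $j\in[q]$.
\end{enumerate}
We denote the set of these matrices by $\DC(u,v)$.
\end{definition}

The \emph{Fr\'echet--Hoeffding bounds} are $M(a,b)=\min\{a,b\}$ and $W(a,b)=\max\{0,a+b-1\}$. The matrices $[M(a_i,b_j)]$ and $[W(a_i,b_j)]$ belong to $\DC(u,v)$, and they are its entrywise largest and smallest elements \citep{Nelsen}.

\subsection{Ehrhart Polynomials for Discrete Copulas}

The \emph{transportation polytope} $\T(u,v)$ consists of the nonnegative $p\times q$ matrices with row sums $u$ and column sums $v$. The Birkhoff polytope is $\B_n=\T(\one,\one)$ with $p=q=n$. Taking the differences in (c2) is a unimodular equivalence from $N\cdot\DC(u,v)$ onto $\T(u,v)$; see \citet[Sections~2 and~6]{PSU}.

For integer margins $\T(u,v)$ has integer vertices. We write its Ehrhart polynomial as
\[
L_{u,v}(t)=\#\bigl(\T(tu,tv)\cap\Z^{p\times q}\bigr)=1+\ell(u,v)\,t+\cdots .
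\]
Thus $L_{u,v}(t)$ counts the elements of $\DC(u,v)$ that are empirical copulas of a sample of size $tN$.

A \emph{wall} is a hyperplane $u(I)=v(J)$, where $I\subset[p]$ and $J\subset[q]$ are nonempty proper subsets. The pairs $(I,J)$ and $(I^c,J^c)$ give the same wall, and there are no other coincidences. The walls cut the interior of $\K_{p,q}$ into open cones, which we call \emph{regions}. We use the following case of the theory of unimodular vector partition functions.

\begin{proposition}[\citealp{Sturmfels}; see also {\citealp[Section~2.2]{BV}}]
\label{prop:piecewise}
For each region there is a polynomial in $(u,v)$ that equals $\#(\T(u,v)\cap\Z^{p\times q})$ at all integer points of the closure of that region.
\end{proposition}

Taking linear parts, we see that $\ell$ extends to a continuous function on $\K_{p,q}$ that is linear on each region.

\begin{remark}
\label{rem:faces}
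Unimodularity alone says nothing about the sign of the linear coefficient. The pyramid over the $20$-dimensional unit cube has Ehrhart polynomial $\sum_{k=1}^{t+1}k^{20}$, whose linear coefficient is $-168011/330$. This example is due to Stanley; see \citet{Liu}. It is the polytope of unit flows on a path of $20$ doubled edges with one bypass edge, and hence a face of a transportation polytope. So the positivity proved below can fail for tables with structural zeros. \qed
\end{remark}

\section{The Linear Coefficient of the Polytope of Discrete Copulas}
\label{sec:main}

Put the rows and the columns in independent, uniformly random orders. Let $NU_i$ be the sum of the first $i$ row margins, and let $NV_j$ be the sum of the first $j$ column margins. The points $(U_i,V_j)$ form the grid of the reordered table.

\begin{theorem}
\label{thm:main}
Let $p,q\ge2$, and let $(u,v)$ be integer margins with sum $N>0$. The linear coefficient of the Ehrhart polynomial of $\T(u,v)$ is
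\begin{align}
\ell(u,v)&=N\sum_{i=1}^{p-1}\sum_{j=1}^{q-1}\frac{\E\bigl[M(U_i,V_j)-W(U_i,V_j)\bigr]}{ij}\label{eq:main1}\\
&=\frac N2\,H_{p-1}H_{q-1}-\frac14\sum_{I,J}\Be\bigl(|I|,|I^c|\bigr)\,\Be\bigl(|J|,|J^c|\bigr)\,\bigl|u(I)-v(J)\bigr|,\label{eq:main2}
\end{align}
where $I$ and $J$ range over the nonempty proper subsets of $[p]$ and $[q]$. In particular, $\ell(u,v)>0$ unless $\T(u,v)$ is a single point.
\end{theorem}

The proof is given in Appendix~A and has three steps. First, we write the jump of $\ell$ across the wall $u(I)=v(J)$ as an integral of monomials in the Lagrange weights
\[
w_i=\prod_{k\ne i}\frac{x_i}{x_i-x_k},\qquad i\in[p].
\]
Second, we use the $w_i$ as coordinates and deform the domain of integration until the rows in $I$ no longer interact with those in $I^c$. This produces the two Beta factors in \eqref{eq:main2}. Third, we recognize what is left as the product of the constant terms of two Ehrhart polynomials, which is $1$.

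Theorem~\ref{thm:main} can be restated as saying that $\ell$ is a mean width.

\begin{corollary}
\label{cor:width}
Let $\xi_1,\ldots,\xi_p,\eta_1,\ldots,\eta_q$ be independent standard exponential random variables. Then
\[
\ell(u,v)=\E\Bigl[\max_{x\in\T(u,v)}\sum_{i,j}\xi_i\eta_jx_{ij}-\min_{x\in\T(u,v)}\sum_{i,j}\xi_i\eta_jx_{ij}\Bigr].
\]
\end{corollary}

\begin{proof}
Order the rows and columns so that $\xi_{(1)}>\cdots>\xi_{(p)}$ and $\eta_{(1)}>\cdots>\eta_{(q)}$, and put $\xi_{(p+1)}=\eta_{(q+1)}=0$. If $[c_{ij}]$ is the discrete copula of the reordered table $x$, then summation by parts gives
\[
\sum_{i,j}\xi_i\eta_jx_{ij}=N\sum_{i=1}^p\sum_{j=1}^q(\xi_{(i)}-\xi_{(i+1)})(\eta_{(j)}-\eta_{(j+1)})\,c_{ij}.
\]
The maximum is attained at $M$ and the minimum at $W$, and these agree when $i=p$ or $j=q$. The two spacings are independent of each other and of the orders, and their means are $1/i$ and $1/j$. Now apply \eqref{eq:main1}.
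\end{proof}

\begin{corollary}
\label{cor:concave}
The function $\ell$ is concave on $\K_{p,q}$. It satisfies
\[
\ell(u+u',v+v')\ge\ell(u,v)+\ell(u',v'),
\]
and for fixed $p$, $q$ and $N$ it is largest at the uniform margins.
\end{corollary}

\begin{proof}
Concavity is visible in \eqref{eq:main2}. The other two claims follow because $\ell$ is positively homogeneous and invariant under permutations of the rows and of the columns.
\end{proof}

\begin{remark}[Statistical Interpretation of the Linear Coefficient]
Let $X$ and $Y$ be categorical variables with distributions $u/N$ and $v/N$, and give their categories the random scores $\xi_i$ and $\eta_j$. As the copula of $(X,Y)$ varies, the covariance of the scores $\xi_X$ and $\eta_Y$ fills an interval. By Corollary~\ref{cor:width}, the expected length of this interval is $\ell(u,v)/N$. An arithmetic invariant of the set of empirical copulas therefore measures how much dependence the margins allow. \qed
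\end{remark}

\section{On the Birkhoff Polytope}
\label{sec:birkhoff}

For uniform margins the grid is not random, and \eqref{eq:main1} is a double sum. For instance, the generalized Birkhoff polytope, with row sums $q$ and column sums $p$, has linear coefficient
\[
\sum_{i=1}^{p-1}\sum_{j=1}^{q-1}\frac{\min\{qi,\;pj,\;q(p-i),\;p(q-j)\}}{ij}.
\]
In the square case the sum simplifies. Let $\ell_n$ be the linear Ehrhart coefficient of $\B_n$.

\begin{theorem}
\label{thm:birkhoff}
For every $n\ge1$,
\[
\ell_n=\sum_{k=1}^{n-1}\frac{n-k}{k^2}=\frac{\pi^2}{6}\,n-\log n+O(1).
\]
Moreover, $\ell(u,v)<\pi^2N/6$ for all margins with sum $N>0$, and the constant $\pi^2/6$ is best possible.
\end{theorem}

The proof is in Appendix~B. The values in Table~\ref{tab:values} agree with the known polynomials; see \citet{BP}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||ccccc|}
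\hline
$n$&2&3&4&5&6\\
\hline
$\ell_n$&$1$&$\frac94$&$\frac{65}{18}$&$\frac{725}{144}$&$\frac{3899}{600}$\\
\hline
\end{tabular}
\caption{The linear Ehrhart coefficient of $\B_n$.}
\label{tab:values}
\end{table}

\subsection{Zeros by Way of the Linear Coefficient}

One approach to Ehrhart positivity is to show that all zeros of the Ehrhart polynomial lie in the left half-plane, as has been observed for small Birkhoff polytopes \citep{Liu}. Theorem~\ref{thm:birkhoff} shows that no smaller sector around the negative real axis contains the zeros for all $n$.

\begin{corollary}
\label{cor:zeros}
For every $n\ge2$, the Ehrhart polynomial of $\B_n$ has a zero $\alpha$ with
\[
\frac{\operatorname{Re}\alpha}{|\alpha|}>-\frac{\pi^2n}{6\log n!}.
\]
\end{corollary}

\begin{proof}
The polynomial is $\prod_\alpha(1-t/\alpha)$, and its value at $t=1$ is $n!$. Hence $\log n!\le\sum_\alpha1/|\alpha|$. If $\delta>0$ and $\operatorname{Re}\alpha\le-\delta|\alpha|$ for all $\alpha$, then
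\[
\delta\log n!\le\sum_\alpha\operatorname{Re}(-1/\alpha)=\ell_n<\pi^2n/6.\qedhere
\]
\end{proof}

\section{Kostka Numbers \& Transportation Polytopes}
\label{sec:kostka}

The hierarchy of Birkhoff, generalized Birkhoff and transportation polytopes continues into representation theory. The \emph{Kostka number} $K_{\lambda,v}$ counts semistandard tableaux of shape $\lambda$ and content $v$, or equivalently the lattice points of a Gelfand--Tsetlin polytope. The number of contingency tables with margins $(u,v)$ is the Kostka number with the rectangular shape $(N^p)$ and the content $(N-u_1,\ldots,N-u_p,v_1,\ldots,v_q)$.

The pairs $(\lambda,v)$ with $K_{\lambda,v}>0$ are the lattice points of a cone. This cone is a finite union of closed rational cones, on each of which $K_{\lambda,v}$ is a polynomial \citep{BGR}. In particular, $K_{t\lambda,tv}$ is a polynomial in $t$. Its constant term is $1$, because it counts the lattice points in the dilates of a nonempty rational polytope. \citet{KTT} conjectured that these polynomials, and their analogues for Littlewood--Richardson coefficients, have nonnegative coefficients. \citet{Ferudun} proved this for Littlewood--Richardson coefficients indexed by partitions with at most five parts. We treat the linear coefficient for all rectangular shapes, and we make no claim about other shapes.

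Fix $2\le p<q$. For $v\in\R^q$ put $c=(v_1+\cdots+v_q)/p$. For integer $v$ and $c$, we have $K_{(c^p),v}>0$ exactly when $0\le v_j\le c$ for all $j$. Define
\[
\Psi(v)=\frac14\sum_{i=1}^{p-1}\sum_{j=1}^{q-p-1}\Be(i,p-i)\,\Be(j,q-p-j)\sum_{|J|=i+j}\bigl|v(J)-ic\bigr|,
\]
where $J$ ranges over subsets of $[q]$. Let $v^*\in\{0,1\}^q$ be any vector with exactly $p$ ones.

\begin{theorem}
\label{thm:kostka}
If $K_{(c^p),v}>0$, then the coefficient of $t$ in $K_{((tc)^p),\,tv}$ equals
\[
c\,\Psi(v^*)-\Psi(v).
\]
It is nonnegative, and it is a concave function of $v$.
\end{theorem}

The proof, in Appendix~C, uses the same wall-crossing formula as that of Theorem~\ref{thm:main}. As an example, take $p=3$, $q=6$ and $v=\one$. Then $c=2$, $\Psi(v^*)=9/4$ and $\Psi(v)=5/2$, so the linear coefficient is $2$. This agrees with the polynomial $\binom{t+4}4+\binom{t+2}4$ for this case.

\section{Discussion}
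\label{sec:discussion}

We have shown that the Fr\'echet--Hoeffding bounds determine the first nonconstant term in the number of empirical copulas with given margins. This proves the degree-one case of Ehrhart positivity for all transportation polytopes, and in particular for all Birkhoff polytopes.

We have not proved Ehrhart positivity itself. Our deformation works because the integrand depends only on the Lagrange weights. For the coefficient of $t^k$ with $k\ge2$, the integrand also contains logarithms of the nodes $x_i$, and the argument does not apply. The known polynomials reflect this difference. The denominator of $\ell_n$ has no prime factor larger than $n-1$, whereas the quadratic coefficient for $\B_4$ is $379/63$.

Two further questions arise. The increment $\ell_{n+1}-\ell_n=\sum_{k\le n}k^{-2}$ is the expected optimal cost of the $n\times n$ assignment problem with independent standard exponential costs \citep{LW,NPS}, and we do not know a direct reason for this. It would also be interesting to find an analogue of Theorem~\ref{thm:main} for the polytopes of discrete quasi-copulas studied by \citet{PSU}, which lack the symmetry under permutations of rows and columns.

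\begin{thebibliography}{99}

\bibitem[Baldoni-Silva et~al.(2004)]{BDV}
W.~Baldoni-Silva, J.~A. De~Loera, and M.~Vergne. Counting integer flows in networks. \emph{Foundations of Computational Mathematics}, 4:277--314, 2004.

\bibitem[Beck and Pixton(2003)]{BP}
M.~Beck and D.~Pixton. The Ehrhart polynomial of the Birkhoff polytope. \emph{Discrete \& Computational Geometry}, 30:623--637, 2003.

\bibitem[Billey et~al.(2004)]{BGR}
S.~Billey, V.~Guillemin, and E.~Rassart. A vector partition function for the multiplicities of $\mathfrak{sl}_k\C$. \emph{Journal of Algebra}, 278:251--293, 2004.

\bibitem[Boysal and Vergne(2009)]{BV}
A.~Boysal and M.~Vergne. Paradan's wall crossing formula for partition functions and Khovanski--Pukhlikov differential operator. \emph{Annales de l'Institut Fourier}, 59:1715--1752, 2009.

\bibitem[Calogero(2001)]{Calogero}
F.~Calogero. \emph{Classical Many-Body Problems Amenable to Exact Treatments}. Springer, 2001.

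\bibitem[Canfield and McKay(2009)]{CM}
E.~R. Canfield and B.~D. McKay. The asymptotic volume of the Birkhoff polytope. \emph{Online Journal of Analytic Combinatorics}, 4, 2009.

\bibitem[Castillo and Liu(2021)]{CL}
F.~Castillo and F.~Liu. On the Todd class of the permutohedral variety. \emph{Algebraic Combinatorics}, 4:387--407, 2021.

\bibitem[De~Loera and Kim(2014)]{DK}
J.~A. De~Loera and E.~D. Kim. Combinatorics and geometry of transportation polytopes: An update. \emph{Contemporary Mathematics}, 625:37--76, 2014.

\bibitem[De~Loera et~al.(2009)]{DLY}
J.~A. De~Loera, F.~Liu, and R.~Yoshida. A generating function for all semi-magic squares and the volume of the Birkhoff polytope. \emph{Journal of Algebraic Combinatorics}, 30:113--139, 2009.

\bibitem[Diaconis and Efron(1985)]{DE}
P.~Diaconis and B.~Efron. Testing for independence in a two-way table: New interpretations of the chi-square statistic. \emph{The Annals of Statistics}, 13:845--874, 1985.

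\bibitem[Ferroni(2021)]{Ferroni}
L.~Ferroni. Hypersimplices are Ehrhart positive. \emph{Journal of Combinatorial Theory, Series A}, 178:105365, 2021.

\bibitem[Ferroni and McGinnis(2025)]{FM}
L.~Ferroni and D.~McGinnis. Lattice points in slices of prisms. \emph{Canadian Journal of Mathematics}, 77, 2025.

\bibitem[Ferudun(2026)]{Ferudun}
A.~Ferudun. Positivity of stretched Littlewood--Richardson coefficients for partitions of length at most five. arXiv:2607.22301, 2026.

\bibitem[Gendron and Tahar(2022)]{GT}
Q.~Gendron and G.~Tahar. Isoresidual fibration and resonance arrangements. \emph{Letters in Mathematical Physics}, 112:33, 2022.

\bibitem[Jiang et~al.(2026)]{JXZZ}
X.~Jiang, G.~Xin, C.~Zhang, and Y.~Zhong. Exact Ehrhart series of Birkhoff polytopes via constant terms and finite-field evaluation. arXiv:2609.25863, 2026.

\bibitem[Jochemko and Ravichandran(2022)]{JR}
K.~Jochemko and M.~Ravichandran. Generalized permutahedra: Minkowski linear functionals and Ehrhart positivity. \emph{Mathematika}, 68:217--236, 2022.

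\bibitem[King et~al.(2004)]{KTT}
R.~C. King, C.~Tollu, and F.~Toumazet. Stretched Littlewood--Richardson and Kostka coefficients. \emph{CRM Proceedings and Lecture Notes}, 34:99--112, 2004.

\bibitem[Linusson and W\"astlund(2004)]{LW}
S.~Linusson and J.~W\"astlund. A proof of Parisi's conjecture on the random assignment problem. \emph{Probability Theory and Related Fields}, 128:419--440, 2004.

\bibitem[Liu(2019)]{Liu}
F.~Liu. On positivity of Ehrhart polynomials. In \emph{Recent Trends in Algebraic Combinatorics}, pages 189--237. Springer, 2019.

\bibitem[Liu and Tang(2026)]{LT}
J.~Liu and J.~Tang. Proof of Stanley's conjecture on the leading Ehrhart coefficients of the Birkhoff polytope. arXiv:2611.25973, 2026.

\bibitem[Nair et~al.(2005)]{NPS}
C.~Nair, B.~Prabhakar, and M.~Sharma. Proofs of the Parisi and Coppersmith--Sorkin random assignment conjectures. \emph{Random Structures \& Algorithms}, 27:413--444, 2005.

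\bibitem[Nelsen(2006)]{Nelsen}
R.~B. Nelsen. \emph{An Introduction to Copulas}. Springer, 2nd edition, 2006.

\bibitem[Paradan(2004)]{Paradan}
P.-\'E. Paradan. Jump formulas in Hamiltonian geometry. arXiv:math/0411306, 2004.

\bibitem[Perrone et~al.(2019)]{PSU}
E.~Perrone, L.~Solus, and C.~Uhler. Geometry of discrete copulas. \emph{Journal of Multivariate Analysis}, 172:162--179, 2019. Section numbers refer to arXiv:1802.06969.

\bibitem[Stanley(2012)]{Stanley}
R.~P. Stanley. \emph{Enumerative Combinatorics, Volume 1}. Cambridge University Press, 2nd edition, 2012.

\bibitem[Sturmfels(1995)]{Sturmfels}
B.~Sturmfels. On vector partition functions. \emph{Journal of Combinatorial Theory, Series A}, 72:302--309, 1995.

\bibitem[Szenes and Vergne(2003)]{SV}
A.~Szenes and M.~Vergne. Residue formulae for vector partitions and Euler--MacLaurin sums. \emph{Advances in Applied Mathematics}, 30:295--342, 2003.

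\end{thebibliography}\section*{Appendix A: Proofs for Section~\ref{sec:main}}

Throughout, $x_i=e^{z_i}$. For $S\subseteq[p]$ and $i\in S$ put
\[
w_i^S=\prod_{k\in S\setminus\{i\}}\frac{x_i}{x_i-x_k},\qquad w_i=w_i^{[p]}.
\]
Let $h_m$ be the complete homogeneous symmetric polynomial of degree $m$. The partial fraction expansion of $\prod_{i\in S}(1-x_iy)^{-1}$ in $y$ gives
\begin{equation}
\label{eq:partial}
h_m\bigl((x_i)_{i\in S}\bigr)=\sum_{i\in S}w_i^Sx_i^m,\qquad\text{and in particular}\qquad\sum_{i\in S}w_i^S=1.
\end{equation}
For $\nu\in\Z^p$ we write $w^\nu=\prod_{i\in[p]}w_i^{\nu_i}$ and $(w^S)^\nu=\prod_{i\in S}(w_i^S)^{\nu_i}$.

\subsection*{A.1\quad The Lagrange weights as coordinates}

Choose a root $s\in S$. For nonvanishing functions $g=(g_i)_{i\in S}$ let
\[
\Omega_S(g)=\bigwedge_{i\in S\setminus\{s\}}d\log(g_i/g_s),
\]
with the factors in a fixed order. Thus $\Omega_S(x)$ is the standard volume form in the variables $z\in\C^S/\C\one$.

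The matrix in the next proof is one of the matrices with integer spectrum that arise from Lagrange interpolation \citep{Calogero}. The number $(|S|-1)!$ also appears as the degree of the map $x\mapsto w^S$, which is a case of the isoresidual fibration of \citet{GT}.

\begin{lemma}
\label{lem:jacobian}
Wherever the $x_i$ with $i\in S$ are distinct, $\Omega_S(w^S)=(|S|-1)!\;\Omega_S(x)$.
\end{lemma}

\begin{proof}
Put $n=|S|$ and $y_i=1/x_i$. The matrix $D=(\partial\log w_i^S/\partial z_k)$ acts on $a\in\C^S$ by
\[
(Da)_i=\sum_{k\ne i}\frac{x_k}{x_i-x_k}\,(a_k-a_i)=y_i\sum_{k\ne i}\frac{a_k-a_i}{y_k-y_i}.
\]
It annihilates $\one$, and we must compute its determinant on $\C^S/\C\one$. The vectors $y^m=(y_i^m)_{i\in S}$ with $1\le m\le n-1$ are a basis of this space, by the Vandermonde determinant. We have
\[
(Dy^m)_i=\sum_{k\ne i}\sum_{r=0}^{m-1}y_k^{\,r}y_i^{m-r}=(n-m)\,y_i^m+\sum_{r=1}^{m-1}\Bigl(\sum_{k\in S}y_k^{\,r}\Bigr)y_i^{m-r}.
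\]
So $D$ is triangular in this basis, with diagonal entries $n-1,n-2,\ldots,1$.
\end{proof}

A \emph{small torus} for $S$ is an oriented compact torus of real dimension $|S|-1$ in $\C^S/\C\one$ on which $0<|z_i-z_k|<1/(4p)$ for all $i\ne k$. If $|S|=1$, it is a point.

Let $I\subset[p]$ be nonempty and proper, with roots $i_0\in I$ and $k_0\in I^c$. We use as coordinates on $\C^p/\C\one$ the differences $z_i-z_{i_0}$ for $i\in I\setminus\{i_0\}$, the differences $z_k-z_{k_0}$ for $k\in I^c\setminus\{k_0\}$, and
\[
\zeta=z_{i_0}-z_{k_0}.
\]
The following lemma is the main step.

\begin{lemma}
\label{lem:factor}
Let $Z'$ and $Z''$ be small tori for $I$ and $I^c$. Let $\nu\in\Z^p$ satisfy $a:=\nu(I)\ge1$ and $b:=\nu(I^c)\ge1$. Then, with $\zeta=\sigma+\pi\ii$ and $\sigma\in\R$,
\begin{multline*}
\int_{Z'\times Z''\times\R}w^\nu\;\Omega_I(x)\wedge\Omega_{I^c}(x)\wedge d\sigma\\
=\Be\bigl(|I|,|I^c|\bigr)\,\Be(a,b)\int_{Z'}(w^I)^\nu\,\Omega_I(x)\int_{Z''}(w^{I^c})^\nu\,\Omega_{I^c}(x).
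\end{multline*}
\end{lemma}

\begin{proof}
Put $\Gamma=Z'\times Z''\times\R$ and $Y=\{g\in(\C\setminus\{0\})^p:\sum_ig_i=1\}$. The form
\[
\omega=g^\nu\;\Omega_I(g)\wedge\Omega_{I^c}(g)\wedge d\log(g_{i_0}/g_{k_0})=\pm\,g^\nu\,\Omega_{[p]}(g)
\]
is holomorphic of top degree on $Y$, so it is closed. By \eqref{eq:partial}, $w$ maps $\Gamma$ into $Y$. By Lemma~\ref{lem:jacobian}, the left-hand side of the lemma equals $\frac1{(p-1)!}\int_\Gamma w^*\omega$.

\emph{The deformation.} For $i\in I$ and $k\in I^c$ write $w_i=w_i^I\gamma_i$ and $w_k=w_k^{I^c}\gamma_k$, where
\begin{equation}
\label{eq:gamma}
\gamma_i=\prod_{k\in I^c}(1-x_k/x_i)^{-1},\qquad\gamma_k=\prod_{i\in I}(1-x_i/x_k)^{-1}.
\end{equation}
On $\Gamma$ we have $|\arg(-x_k/x_i)|<1/(2p)$. Hence all of the $\gamma$'s have argument in $(-\frac12,\frac12)$. Put $\rho=e^\sigma/(1+e^\sigma)$. For $\tau\in[0,1]$ define $g^\tau:\Gamma\to\C^p$ by
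\begin{align*}
g_i^\tau&=w_i^I\,m_i,& m_i&=(1-\tau)\gamma_i+\tau\rho&&(i\in I),\\
g_k^\tau&=w_k^{I^c}m_k,& m_k&=(1-\tau)\gamma_k+\tau(1-\rho)&&(k\in I^c).
\end{align*}
The factors $m_i$ and $m_k$ have positive real part. By \eqref{eq:partial}, the coordinates of $g^\tau$ sum to $(1-\tau)+\tau\rho+\tau(1-\rho)=1$. So $g^\tau$ is a homotopy of maps into $Y$, and $g^0=w$.

\emph{The ends.} We apply Stokes' theorem on $Z'\times Z''\times[-T,T]\times[0,1]$ and estimate the contribution of the face $\sigma=-T$. All constants below are uniform in $\tau$ and on $Z'\times Z''$ as $\sigma\to-\infty$.

For $i\in I$ we have $|\gamma_i|\asymp e^{\sigma|I^c|}$. Since $|\arg\gamma_i|<\frac12$, it follows that
\[
|m_i|\asymp m:=(1-\tau)e^{\sigma|I^c|}+\tau\rho=O(\rho).
\]
The derivatives of $\log\gamma_i$ along $Z'\times Z''$ are bounded, because $|x_k/(x_i-x_k)|\le1$ for $k\in I^c$. Hence the derivatives of $\log m_i$ along $Z'\times Z''$ are bounded, while $\partial_\tau\log m_i=O(\rho/m)$. For $k\in I^c$, the factor $m_k$ tends to $1$ and has bounded derivatives. The functions $w^I$ and $w^{I^c}$ are smooth and nonvanishing on the compact tori, and they do not depend on $\sigma$ or $\tau$.

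Each term in the pullback of $\omega$ to this face contains exactly one $\tau$-derivative. The pullback is therefore $O(m^a\rho/m)$, which is $O(\rho)$ because $a\ge1$. So the contribution of this face tends to $0$ as $T\to\infty$. The face $\sigma=T$ is treated in the same way, using $b\ge1$. The integrals at $\tau=0$ and $\tau=1$ converge because their integrands decay exponentially in $|\sigma|$. Thus
\[
\int_\Gamma w^*\omega=\int_\Gamma(g^1)^*\omega.
\]

\emph{The value at $\tau=1$.} Here $g^1=(\rho\,w^I,(1-\rho)\,w^{I^c})$. Hence $\Omega_I(g^1)=\Omega_I(w^I)$ and $\Omega_{I^c}(g^1)=\Omega_{I^c}(w^{I^c})$. The product of these two forms has top degree on $Z'\times Z''$. So only the term $d\log(\rho/(1-\rho))=d\sigma$ of the last factor of $\omega$ contributes. Lemma~\ref{lem:jacobian}, applied to $I$ and to $I^c$, gives
\[
(g^1)^*\omega=(|I|-1)!\,(|I^c|-1)!\;\rho^a(1-\rho)^b\,(w^I)^\nu(w^{I^c})^\nu\;\Omega_I(x)\wedge\Omega_{I^c}(x)\wedge d\sigma.
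\]
Since $\int_\R\rho^a(1-\rho)^b\,d\sigma=\Be(a,b)$, dividing by $(p-1)!$ proves the lemma.
\end{proof}

\subsection*{A.2\quad Counting polynomials as residues}

We treat tables and tableaux together. For $\varepsilon\in\{0,1\}$ and integer margins $(u,v)$, let $Z_\varepsilon(u,v)$ be the constant term of the Laurent polynomial
\[
x^{-u}\prod_{j=1}^qh_{v_j}(x)\prod_{i=1}^pw_i^{-\varepsilon}.
\]
Then $Z_0(u,v)$ is the number of lattice points in $\T(u,v)$. The case $\varepsilon=1$ is needed only in Appendix~C.

Fix distinct radii $r_1,\ldots,r_p>0$, and let $\langle F\rangle$ denote the mean of $F$ over the torus $|x_i|=r_i$. Expanding each $h_{v_j}$ by \eqref{eq:partial} gives
\begin{equation}
\label{eq:expand}
Z_\varepsilon(u,v)=\sum_{f:[q]\to[p]}\bigl\langle x^{\theta_f}w^{\nu_f}\bigr\rangle,
\qquad
(\theta_f)_i=v(f^{-1}(i))-u_i,
\quad
(\nu_f)_i=|f^{-1}(i)|-\varepsilon.
\end{equation}
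We evaluate these means one variable at a time. This is the standard residue method \citep{SV,BP,BDV}, which we set out in the form that we need.

Order $S$ so that its root comes last. Let $\theta^\circ\in\R^S$ have sum zero and satisfy $\theta^\circ(A)\ne0$ for every nonempty proper subset $A$ of $S$. Initially every index $a\in S$ is \emph{live} and carries the \emph{cluster} $\{a\}$. We eliminate the indices other than the root in the given order. To eliminate an index $a$ with cluster $A$, we apply
\[
\sum_{\substack{b\text{ live}\\ r_b<r_a}}\Res_{z_a=z_b}\quad\text{if }\theta^\circ(A)>0,
\qquad\qquad
-\sum_{\substack{b\text{ live}\\ r_b>r_a}}\Res_{z_a=z_b}\quad\text{if }\theta^\circ(A)<0.
\]
In the term indexed by $b$, the set $A$ is added to the cluster of $b$ and $a$ ceases to be live. The result is a signed sum of iterated residues, which we denote by $\RR_{S,\theta^\circ}$. Each of these iterated residues is integration against $(2\pi\ii)^{1-|S|}\Omega_S(x)$ over a small torus. That torus is a product of circles $|z_a-z_b|=\text{const}$ whose radii increase rapidly in the order of elimination.

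\begin{lemma}
\label{lem:residue}
Let $\nu\in\Z^p$, and let $\theta^\circ\in\R^p$ be as above.
\begin{enumerate}
\item[(i)] $\RR_{[p],\theta^\circ}(e^{\theta\cdot z}w^\nu)$ is a polynomial in $\theta$ on the hyperplane $\theta([p])=0$.
\item[(ii)] If $\theta^\circ$ is an integer vector, then $\langle x^{t\theta^\circ}w^\nu\rangle=\RR_{[p],\theta^\circ}(e^{t\theta^\circ\cdot z}w^\nu)$ for all large integers $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, each term at each stage of the elimination has the form
\begin{equation}
\label{eq:stage}
G\cdot\prod_{b\text{ live}}e^{\theta(A_b)z_b}.
\end{equation}
Here $A_b$ is the cluster of $b$, and $G$ is a polynomial in $\theta$. The coefficients of $G$ are homogeneous of degree zero in the live variables, and they are polynomials in the $x_b^{\pm1}$ and the $(x_b-x_{b'})^{-1}$. At the last stage this gives (i).

For (ii), put $\theta=t\theta^\circ$ and integrate \eqref{eq:stage} against $dx_a/(2\pi\ii x_a)$ over $|x_a|=r_a$. If $\theta^\circ(A_a)>0$ and $t$ is large, there is no pole at $x_a=0$, so the integral is the sum of the residues at the points $x_b$ with $r_b<r_a$. If $\theta^\circ(A_a)<0$ and $t$ is large, there is no pole at $x_a=\infty$, so the integral is minus the sum of the residues at the points $x_b$ with $r_b>r_a$. This is the elimination rule.
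\end{proof}

We have $\theta_f(A)=v(f^{-1}(A))-u(A)$. For nonempty proper $A$, this is nonzero and of constant sign on each region. Choose any point of a region, and let $\theta_f^\circ$ be the value of $\theta_f$ there. By \eqref{eq:expand} and Lemma~\ref{lem:residue}, the polynomial
\begin{equation}
\label{eq:P}
P(u,v)=\sum_f\RR_{[p],\theta_f^\circ}\bigl(e^{\theta_f\cdot z}w^{\nu_f}\bigr)
\end{equation}
satisfies $P(tu,tv)=Z_\varepsilon(tu,tv)$ for every integer point $(u,v)$ of the region and all large $t$. This property determines $P$, so $P$ depends neither on the radii nor on the order of elimination. We call it the \emph{polynomial of the region}. For $\varepsilon=0$ it is the polynomial of Proposition~\ref{prop:piecewise}, and its constant term is $1$.

\begin{proposition}
\label{prop:jump}
Let $(u^\circ,v^\circ)$ be an interior point of $\K_{p,q}$ that lies on the wall
\[
\delta:=v(J)-u(I)=0
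\]
and on no other wall. Assume that $a:=|J|-\varepsilon|I|$ and $b:=|J^c|-\varepsilon|I^c|$ are positive. Let $P^+$ and $P^-$ be the polynomials of the adjacent regions on which $\delta>0$ and $\delta<0$. Then the linear part of $P^+-P^-$ is
\[
-\chi'\chi''\;\Be\bigl(|I|,|I^c|\bigr)\,\Be(a,b)\;\delta.
\]
Here $\chi'$ is the constant term of the polynomial, for $I\times J$ tables, of the region containing the restricted margins $(u^\circ_I,v^\circ_J)$. The number $\chi''$ is defined in the same way for $I^c\times J^c$.
\end{proposition}

\begin{proof}
A wall of either block through the restricted margins would give a second wall through $(u^\circ,v^\circ)$. So $\chi'$ and $\chi''$ are well defined. Let $\theta_f^\circ$ be the value of $\theta_f$ at $(u^\circ,v^\circ)$. For a nonempty proper subset $A$ of $[p]$, we have $\theta_f^\circ(A)=0$ only when $A\in\{I,I^c\}$ and $f^{-1}(I)=J$.

\emph{The jump.} Order the rows so that $i_0\in I$ is next to last and $k_0\in I^c$ is last, and take $r_{i_0}>r_{k_0}$. A cluster eliminated before the final step contains neither $i_0$ nor $k_0$, so it is neither $I$ nor $I^c$. These steps are therefore the same for $P^+$ and $P^-$.

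The final step eliminates $i_0$, whose cluster is some set $A$ with $i_0\in A$ and $k_0\notin A$. It applies $\Res_{\zeta=0}$ if $\theta_f(A)>0$, and it gives zero otherwise. Hence only the terms with $A=I$ and $f^{-1}(I)=J$ contribute to $P^+-P^-$, and for these terms $\theta_f(A)=\delta$. The condition $A=I$ says that every earlier residue joined two indices of $I$ or two indices of $I^c$. Residues in the two blocks commute. We obtain
\[
P^+-P^-=\sum_{f^{-1}(I)=J}\ \Res_{\zeta=0}\ \RR'_f\RR''_f\bigl(e^{\theta_f\cdot z}w^{\nu_f}\bigr),
\]
where $\RR'_f$ and $\RR''_f$ are the elimination operators for $I$ and $I^c$ defined by the restrictions of $\theta_f^\circ$.

\emph{The linear part.} By \eqref{eq:stage},
\[
\RR'_f\RR''_f\bigl(e^{\theta_f\cdot z}w^{\nu_f}\bigr)=e^{\delta\zeta}\,G_f(e^\zeta;\theta_f),
\]
where $G_f(y;\theta)$ is a polynomial in $\theta$. Its coefficients are rational functions of $y$ with no poles outside $\{0,1,\infty\}$.

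These coefficients vanish at $y=0$ and at $y=\infty$. Indeed, $G_f$ is a sum of integrals over fixed products of small tori. On these tori, \eqref{eq:gamma} shows that $w^{\nu_f}=O(|y|^{a|I^c|})$ as $y\to0$ and $w^{\nu_f}=O(|y|^{-b|I|})$ as $y\to\infty$, because $\nu_f(I)=a$ and $\nu_f(I^c)=b$.

Let $g$ be any rational function that vanishes at $0$ and $\infty$ and has no pole other than $1$. Integration around the strip $|\operatorname{Im}\zeta|\le\pi$ gives
\[
\Res_{\zeta=0}g(e^\zeta)=0,\qquad\Res_{\zeta=0}\zeta\,g(e^\zeta)=-\int_\R g(-e^\sigma)\,d\sigma.
\]
Now expand $e^{\delta\zeta}G_f$ to first order in $(u,v)$. By the first identity, the part of $G_f$ that is linear in $\theta_f$ contributes nothing. By the second, the linear part of $P^+-P^-$ is
\[
-\delta\sum_{f^{-1}(I)=J}\ \int_\R\RR'_f\RR''_f(w^{\nu_f})\Big|_{\zeta=\sigma+\pi\ii}\,d\sigma.
\]

\emph{The factorization.} Apply Lemma~\ref{lem:factor} to each pair of small tori occurring in $\RR'_f$ and $\RR''_f$. The last expression becomes
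\[
-\delta\;\Be\bigl(|I|,|I^c|\bigr)\,\Be(a,b)\sum_{f^{-1}(I)=J}\RR'_f\bigl((w^I)^{\nu_f}\bigr)\;\RR''_f\bigl((w^{I^c})^{\nu_f}\bigr).
\]
A map $f$ with $f^{-1}(I)=J$ is a pair of maps $J\to I$ and $J^c\to I^c$. The first factor of the summand depends only on the first map, and the second factor only on the second. So the sum is a product of two sums. By \eqref{eq:P}, applied to each block and evaluated at zero margins, these two sums are $\chi'$ and $\chi''$.
\end{proof}

\subsection*{A.3\quad Proof of Theorem~\ref{thm:main}}

Write $\kappa_{IJ}=\Be(|I|,|I^c|)\,\Be(|J|,|J^c|)$. We first check that the right-hand sides of \eqref{eq:main1} and \eqref{eq:main2} agree. Put
\[
\Delta_{IJ}=N\,(M-W)\Bigl(\frac{u(I)}N,\frac{v(J)}N\Bigr)=\frac{N-|u(I)-v(J)|-|u(I)-v(J^c)|}2 .
\]
The right-hand side of \eqref{eq:main1} is $\sum_{I,J}\alpha_I\beta_J\Delta_{IJ}$, where $1/\alpha_I=|I|\binom p{|I|}$ and $1/\beta_J=|J|\binom q{|J|}$. The quantity $\Delta_{IJ}$ is unchanged when $I$ or $J$ is replaced by its complement. Moreover, $\alpha_I+\alpha_{I^c}=\Be(|I|,|I^c|)$, and likewise for $\beta$. Hence
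\[
\sum_{I,J}\alpha_I\beta_J\Delta_{IJ}=\frac14\sum_{I,J}\kappa_{IJ}\Delta_{IJ}
=\frac N8\sum_{I,J}\kappa_{IJ}-\frac14\sum_{I,J}\kappa_{IJ}\,|u(I)-v(J)|.
\]
Since $\sum_I\Be(|I|,|I^c|)=2\sum_I\alpha_I=2H_{p-1}$, and likewise for $J$, this is \eqref{eq:main2}. Call this function $\Phi$.

Each wall occurs twice in \eqref{eq:main2}, so it contributes $-\frac12\kappa_{IJ}|\delta|$ to $\Phi$. When the wall is crossed from $\delta<0$ to $\delta>0$, the linear function representing $\Phi$ therefore changes by $-\kappa_{IJ}\delta$. By Proposition~\ref{prop:jump} with $\varepsilon=0$ and $\chi'=\chi''=1$, the linear function representing $\ell$ changes by the same amount.

Any two regions are joined by a segment that crosses one wall at a time. Hence $\ell-\Phi$ is given by a single linear function on all regions, and by continuity on all of $\K_{p,q}$. At a generator $(e_i,e_j)$ the polytope is a point, so $\ell=0$. There every $\Delta_{IJ}$ vanishes, so $\Phi=0$ as well. Thus $\ell=\Phi$.

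Finally, if $\T(u,v)$ is not a point, then $u$ and $v$ each have at least two positive entries. So $(U_1,V_1)$ lies in the open unit square with positive probability, and $M>W$ there. By \eqref{eq:main1}, $\ell(u,v)>0$. \qed

\section*{Appendix B: Proofs for Section~\ref{sec:birkhoff}}

\subsection*{Proof of Theorem~\ref{thm:birkhoff}}

By \eqref{eq:main1},
\[
\ell_n=\sum_{i,j=1}^n\frac{\min\{i,j\}-\max\{0,i+j-n\}}{ij},
\]
where the terms with $i=n$ or $j=n$ vanish. Therefore
\[
\ell_{n+1}-\ell_n=D_n:=\sum_{\substack{1\le i,j\le n\\ i+j>n}}\frac1{ij}.
\]
In passing from $D_{n-1}$ to $D_n$ we gain the pairs with $\max\{i,j\}=n$, whose total weight is $2H_{n-1}/n+1/n^2$. We lose the pairs with $i+j=n$, whose total weight is $2H_{n-1}/n$. Since $D_1=1$, we get $D_n=\sum_{k\le n}k^{-2}$. Since $\ell_1=0$, it follows that
\[
\ell_n=\sum_{k=1}^{n-1}\frac{n-k}{k^2}=n\sum_{k=1}^n\frac1{k^2}-H_n=\frac{\pi^2}6\,n-\log n+O(1).
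\]

For general margins put $n=\max\{p,q\}$. Appending zero margins does not change the polytope, so we may assume that $p=q=n$. Corollary~\ref{cor:concave} then gives $\ell(u,v)\le N\ell_n/n<\pi^2N/6$. The constant is best possible because $\ell_n/n\to\pi^2/6$. \qed

\section*{Appendix C: Proofs for Section~\ref{sec:kostka}}

\subsection*{Proof of Theorem~\ref{thm:kostka}}

Let $\mathcal C=\{v\in\R^q:0\le v_j\le c\text{ for all }j\}$. This is the cone over a hypersimplex, and it is generated by the vectors $v^*$. By the result of \citet{BGR} quoted in Section~\ref{sec:kostka}, the linear coefficient extends to a continuous piecewise linear function $\widetilde\ell$ on $\mathcal C$.

We have $\prod_iw_i^{-1}=\prod_{i\ne k}(1-x_k/x_i)$, and the Schur polynomial of shape $(c^p)$ in $p$ variables is $(x_1\cdots x_p)^c$. The Weyl integration formula therefore gives
\begin{equation}
\label{eq:weyl}
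Z_1(c\one,v)=p!\,K_{(c^p),v}.
\end{equation}
The point $(c\one,v)$ lies on a wall exactly when $v(J)=ic$ for some $J$ and some $1\le i\le p-1$. Such a hyperplane meets the interior of $\mathcal C$ exactly when $j:=|J|-i$ satisfies $1\le j\le q-p-1$. So $\widetilde\ell$ is linear on each cell cut out by the hyperplanes that appear in $\Psi$. Each of these hyperplanes appears twice in $\Psi$, once for $(i,J)$ and once for $(p-i,J^c)$, with the same weight.

Let $v^\circ$ be an interior point of $\mathcal C$ that lies on the hyperplane $v(J)=ic$ and on no other. Then $(c^\circ\one,v^\circ)$ lies on the $\binom pi$ walls $u(I)=v(J)$ with $|I|=i$, and on no other wall. Choose points $v^-$ and $v^+$ near $v^\circ$ with $v(J)-ic$ negative and positive, respectively. Join $(c^-\one,v^-)$ to $(c^+\one,v^+)$ by a segment, and perturb the segment slightly in $\K_{p,q}$. It then crosses each of these walls once, from $\delta<0$ to $\delta>0$, and it crosses them one at a time.

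Proposition~\ref{prop:jump} applies to each crossing with $\varepsilon=1$, $a=j$ and $b=q-p-j$. The margins of the block $I\times J$ at the crossing are close to $(c^\circ\one,v^\circ_J)$, which lies on no wall of that block. So the relevant region of the block contains integer points $(c\one,v_J)$ in which every entry of $v_J$ is less than $c$. At such points the stretched Kostka polynomial of shape $(c^i)$ is nonzero and has constant term $1$. By \eqref{eq:weyl}, $\chi'=i!$. In the same way $\chi''=(p-i)!$.

Now sum over the $\binom pi$ crossings, put $u=c\one$, and divide by $p!$. The linear function representing $\widetilde\ell$ changes by
\[
-\Be(i,p-i)\,\Be(j,q-p-j)\,\bigl(v(J)-ic\bigr).
\]
The linear function representing $-\Psi$ changes by the same amount. Hence $\widetilde\ell+\Psi$ is linear on $\mathcal C$.

At each generator $v^*$ we have $c=1$, and all stretched Kostka numbers equal $1$, so $\widetilde\ell(v^*)=0$. Also, $\Psi$ takes the same value at all generators. It follows that $\widetilde\ell(v)+\Psi(v)=c\,\Psi(v^*)$. Since $\Psi$ is convex, $\widetilde\ell$ is concave. A concave, positively homogeneous function that vanishes on the generators of a cone is nonnegative on that cone. \qed

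\end{document}
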